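# A short proof of Monsky's presentation of the mod 2 Hecke algebras of levels 3 and 5

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N\in\{3,5\}$. In $\mathbb F_2[[x]]$ put
$$F=\sum_{m>0\text{ odd}}x^{m^2},\qquad G=F(x^N).$$
Thus $F$ is the reduction of $\Delta$. Let $K$ be the span of the $F^iG^j$ with $i,j\ge 0$ and $i+j$ odd. This is Monsky's space $M(\mathit{odd})$. For an odd prime $p$ put
$$T_p\Big(\sum a_mx^m\Big)=\sum a_{pm}x^m+\sum a_mx^{pm}.$$
Let $S=\{7,\,8-N,\,8+N,\,16-N\}$. This is $\{5,7,11,13\}$ for $N=3$ and $\{3,7,11,13\}$ for $N=5$. Let $\mathcal O=\mathbb F_2[[t_p:p\in S]]$.

**Theorem (Monsky [M1]).** *The $T_p$ with $p\nmid 2N$ stabilize $K$ and act locally nilpotently on it. So $K$ is an $\mathcal O$-module, with $t_p$ acting by $T_p$. Moreover:*

1. *Each $T_p$ with $p\nmid 2N$ acts on $K$ as an element of the maximal ideal of $\mathcal O$.*
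2. *The annihilator of $K$ in $\mathcal O$ is $(A^2,AC,BC)$, where $A,B,C$ have leading forms $t_{8-N}+t_7+t_{16-N}$, $\ t_7$, $\ t_{8+N}$.*

### Previous proofs

I know of two proofs.

Monsky's proof [M1] glues together earlier structure theorems. These are the level one theorem of Nicolas and Serre [NS] and his own theorems on a "new" subquotient of $K$ [M2, M3]. The latter are proved one level at a time, by a detailed study of recurrences and binary theta series.

Deo and Medvedovsky [DM] use pseudodeformation rings. They determine the Hecke algebra of $\ker(U_N+1)$ by the nilpotence method, then the minimal primes and the reduced Hecke algebra. From these and the algebra with $U_N$ adjoined they obtain the presentation. They also prove $R=\mathbb T$ theorems, which are not considered here.

### What is new

The theorem is not new. The contribution is a short proof that treats both levels at once and assumes no structure theorem for any Hecke algebra, not even in level one. It uses no deformation rings, no binary theta series and no gluing.

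Put $U=U_N:\sum a_mx^m\mapsto\sum a_{Nm}x^m$ and $u=U+1$. We show directly that the Hecke algebra with $U$ adjoined is
$$\mathbb F_2[[Z,B,u]]/(Bu^2),$$
and that the $T_p$ generate the same closed subring as $Z$, $B$, $A=Bu$ and $C=u^2/(1+u)$. The main difficulty is to show that there is no relation beyond $Bu^2=0$. Two observations settle it.

* The operators $T_{8-N}$, $T_7$ and $u$ satisfy recursions of the same simple shape on all of $K$. Consequently, if $v\in\{B,u\}$ and a power series $h$ both kill a positive proportion of $K$, then $v$ divides $h$ (Proposition 7).
* A count of degrees shows that $\operatorname{im}u\cap\ker u$ is a positive proportion of $K$ (Lemma 2). This gives both the factor $u$ and its exponent $2$.

Several ideas are borrowed, and are proved here in the form needed. The parameter $r$ of §2 is Monsky's [M2, M3]. Adjoining $U$ and using identity (5) are ideas found in [DM], where identities of that type are credited to Calegari–Specter and Wake–Wang-Erickson. The cotangent argument of Lemma 5 goes back to Chenevier [Ch] and Bellaïche [B]. Section 4 is an instance of the nilpotence method of Bellaïche and Medvedovsky. Its induction adapts the "toy case" in [Me], which builds on a technique of Gerbelli-Gauthier.

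### Standard facts used

Besides the classical theory of Hecke operators and newforms, we use the following.

**(F1)** (Sturm [St].) Let $f=\sum a_mx^m\in M_k(\Gamma_0(p))$ have integer coefficients, with $p$ prime. If $a_m$ is even for all $m\le k(p+1)/12$, then every $a_m$ is even.

**(F2)** (Deligne, Langlands, Carayol; see [DS, Théorème 6.1] and [Ca].) Let $\mathcal G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $2N\infty$, and let $\chi$ be the 2-adic cyclotomic character. A newform $g$ of weight $k$, trivial character and level $1$ or $N$ has a continuous representation $\rho_g:\mathcal G\to GL_2(\overline{\mathbb Q}_2)$ with $\det\rho_g=\chi^{k-1}$ and $\operatorname{tr}\rho_g(\mathrm{Frob}_p)=a_p(g)$ for $p\nmid 2N$.

In level $1$, $\rho_g$ is unramified at $N$ and the trace formula also holds for $p=N$. In level $N$, its restriction to a decomposition group at $N$ has the form $\begin{pmatrix}\chi\mu&*\\0&\mu\end{pmatrix}$, with $\mu$ unramified and $\mu(\mathrm{Frob}_N)=a_N(g)$.

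**(F3)** ([DS, Lemme 6.13].) A semisimple representation of a finite group over $\overline{\mathbb F}_2$ whose characteristic polynomials lie in $\mathbb F_2[X]$ can be realized over $\mathbb F_2$.

**(F4)** (See [Co, Appendix B].) The only discriminants of cubic fields with absolute value at most $40$ are $-23$ and $-31$.

Facts (F3) and (F4) are needed only for local nilpotence.

## 2. The space $K$

Put
$$\Phi_3=(X+Y)^4+XY,\qquad \Phi_5=(X+Y)^6+XY,\qquad \Phi_7=(X+Y)^8+X^2Y^2+XY.$$
We need the well-known modular equations
$$\Phi_p\big(F(x^p),F(x)\big)=0\qquad(p=3,5,7).\tag{1}$$
Since $E_4\equiv1 \pmod 2$, the left side is the reduction of a form of weight $12(p+1)$ on $\Gamma_0(p)$. By (F1) it suffices to check (1) through $x^{(p+1)^2}$. To that precision, $F(x)F(x^p)$ is respectively
$$x^4+x^{12},\qquad x^6+x^{14}+x^{30},\qquad x^8+x^{16}+x^{32}+x^{56}+x^{64},$$
and the check is immediate.

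Put $y=F+G$, so that $y^{N+1}=FG$. Put $\kappa=24/(N+1)$. Consider the three integral forms of weight $\kappa$ on $\Gamma_0(N)$
$$E_\kappa,\qquad \eta(z)^\kappa\eta(Nz)^\kappa,\qquad \sum_{m\ge1}\sigma_{\kappa-1}(m)(x^m-x^{Nm}).$$
The first reduces to $1$. The second is a cusp form whose $(N+1)$-st power is $\Delta(z)\Delta(Nz)$, so it reduces to $y$. The third reduces to $r=s(x)+s(x^N)$, where $s=\sum_{m\ge1}(x^{m^2}+x^{2m^2})$. Since $s^2+s=F$, we have $r^2+r=y$.

As $N-1$ is a power of $2$, the series $r(r+1)^N$ and $r^N(r+1)$ have sum $y$ and product $y^{N+1}$, just as $F$ and $G$ do. Comparing first terms gives
$$F=r(r+1)^N,\qquad G=r^N(r+1).$$

From now on, *degree* means degree in $r$. Let $K_n$ be the space of elements of $K$ of degree at most $2n$.

**Lemma 1.** *We have $K=y\,\mathbb F_2[r^2]$, so $\dim K_n=n$. The space $K_n$ is stable under $U$ and the $T_p$ with $p\nmid2N$. It consists of reductions of cusp forms of weight $\kappa n$ on $\Gamma_0(N)$.*

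*Proof.* The decomposition $\mathbb F_2[r]=\mathbb F_2[r^2]\oplus y\mathbb F_2[r^2]$ separates even from odd powers of $x$. Hence $K\subset y\mathbb F_2[r^2]$. Both spaces are $\mathbb F_2[y^2]$-modules, and the larger is generated by $y$ and $yr^2$, because $r^4=r^2+y^2$. Now $yr^2=G$ if $N=3$, and $yr^2=G+y^3$ if $N=5$. So equality holds.

Taking $n$-fold products of our three forms shows that every polynomial of degree at most $2n$ is the reduction of a form of weight $\kappa n$. By (F1) the space of all such reductions has dimension at most $2n+1$, so there are no others. Thus $K_n$ is the odd part of this space, and is Hecke stable. Finally, each element of $K_n$ is $y$ times a polynomial of degree at most $2n-2$, so it lifts to a cusp form. ∎

Let $V$ be the span of the odd powers of $F$. Let $W$ be the involution $r\mapsto r+1$ of $\mathbb F_2[r]$. It fixes $y$, interchanges $F$ and $G$, and preserves $K$.

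**Lemma 2.** *We have $u^2K\subset V+UV$, and*
$$\dim\,(uK_n\cap\ker u)\ \ge\ \lfloor n/(N+1)\rfloor .$$

*Proof.* Since $U(F^iG^j)=F^j\,U(F^i)$, we have
$$(U+W)(F^iG^j)=F^j\,T_N(F^i).$$
The operator $T_N$ preserves $\mathbb F_2[F]$, the ring of level one forms mod 2. So $\pi=U+W$ maps $K$ into $K\cap\mathbb F_2[F]=V$. Hence $V+UV=V+WV$; call this space $L$. From $U^2=U(W+\pi)=1+\pi W+U\pi$ we get
$$u^2=\pi W+U\pi,\tag{2}$$
so $u^2K\subset L$.

The space $L$ is spanned by the $F^k$ and $F^k+G^k$ with $k$ odd. The first has degree $k(N+1)$. The second equals $y\sum_{i+j=k-1}F^iG^j$. This sum has an odd number of monic terms of equal degree, so $F^k+G^k$ has degree $2+(k-1)(N+1)$. All these degrees are distinct. So every nonzero element of $L$ has degree congruent to $N+1$ or $2$ modulo $2(N+1)$.

For odd $k<n$, the element $r^2y^k$ lies in $K_n$, and
$$u(r^2y^k)\equiv(1+W)(r^2y^k)=y^k\pmod L.$$
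Take the $\lfloor n/(N+1)\rfloor$ values of $k$ with $0<k<n$ and $k\equiv-1\pmod{N+1}$. The corresponding $y^k$ have distinct degrees congruent to $-2$ modulo $2(N+1)$. They are therefore linearly independent modulo $L$. As $u^2K_n\subset uK_n\cap L$, we conclude that
$$\dim(uK_n\cap\ker u)=\dim uK_n-\dim u^2K_n\ge\lfloor n/(N+1)\rfloor.\qquad∎$$

## 3. Generators and one relation

Let $R_n\subset\operatorname{End}(K_n)$ be the algebra generated by the $T_p$ with $p\nmid 2N$, and let $\mathbb T_n=R_n[U]$. The inverse limits $R\subset\mathbb T$ act faithfully on $K$.

Let $\mathcal G^2$ be the closed subgroup of $\mathcal G$ generated by squares. Then
$$\mathcal G/\mathcal G^2=\operatorname{Gal}\big(\mathbb Q(\zeta_8,\sqrt N)/\mathbb Q\big)\cong(\mathbb Z/8)^\times\times\{\pm1\},\qquad \mathrm{Frob}_p\mapsto\Big(p,\big(\tfrac pN\big)\Big).$$
Choose three elements of $\mathcal G$:

* a complex conjugation $c$, which has class $\big(-1,(\tfrac{-1}N)\big)$;
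* an element $\tau$ of an inertia group at $N$, with class $(1,-1)$;
* a Frobenius element $\varphi$ in the corresponding decomposition group, which has class $(N,\pm1)$.

Their classes form a basis of $\mathcal G/\mathcal G^2$. Replacing $\varphi$ by $\tau\varphi$ if necessary, we arrange that $c\varphi$ has the class of $\mathrm{Frob}_{8-N}$.

**Lemma 3.** *There is a continuous map $\theta:\mathcal G\to R$ with $\theta(\mathrm{Frob}_p)=T_p$ for $p\nmid 2N$. It vanishes at $1$, $c$ and $\tau$, and $\theta(c\tau)$ kills $V$. For all $\sigma,\gamma\in\mathcal G$,*
$$\theta(\sigma)\theta(\gamma)=\theta(\sigma\gamma)+\theta(\sigma\gamma^{-1}),\tag{3}$$
$$U\theta(\varphi)=U^2+1,\tag{4}$$
$$\theta(\sigma\tau\varphi)+\theta(\sigma\varphi)=U\big(\theta(\sigma\tau)+\theta(\sigma)\big).\tag{5}$$

*Proof.* Let $k=\kappa n$. The space $S_k(\Gamma_0(N),\overline{\mathbb Q}_2)$ is a direct sum of planes $\langle g(z),g(Nz)\rangle$, for newforms $g$ of level $1$, and lines $\langle g\rangle$, for newforms $g$ of level $N$. Let $\Theta(\sigma)$ act on each summand by the scalar $\operatorname{tr}\rho_g(\sigma)$. Then $\Theta(\mathrm{Frob}_p)=T_p$. By Chebotarev's theorem, $\Theta$ takes values in the $\mathbb Z_2$-algebra generated by the $T_p$ with $p\nmid2N$.

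By (F2), $\Theta(1)=\Theta(\tau)=2$ and $\Theta(c)=0$, and $\Theta(c\tau)$ kills the forms of level one. Furthermore,
$$\Theta(\sigma)\Theta(\gamma)=\Theta(\sigma\gamma)+\chi(\gamma)^{k-1}\Theta(\sigma\gamma^{-1}),$$
$$U\Theta(\varphi)=U^2+N^{k-1},$$
$$\Theta(\sigma\tau\varphi)-\Theta(\sigma\varphi)=U\big(\Theta(\sigma\tau)-\Theta(\sigma)\big).$$
The first identity follows from Cayley–Hamilton. On a plane, the second is the usual quadratic equation for $U$, and both sides of the third vanish. On a line, $U=a_N(g)$ is an eigenvalue of $\rho_g(\varphi)$, which gives the second. There the triangular form in (F2) also gives $(\rho_g(\tau)-1)(\rho_g(\varphi)-a_N(g))=0$. Multiplying by $\rho_g(\sigma)$ and taking traces gives the third.

Now reduce mod 2 and restrict to $K_n$, as Lemma 1 allows. The resulting maps $\mathcal G\to R_n$ are compatible, since they are so on Frobenius elements. Let $\theta$ be their limit. Each power $F^j\in K_n$ lifts to the level one cusp form $\Delta^jE_\kappa^{\,n-12j/\kappa}$, so $\theta(c\tau)$ kills $V$. ∎

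**Lemma 4.** *The operators $u$ and $\theta(\sigma)$ map $K_n$ into $K_{n-1}$. In particular the $T_p$ with $p\nmid 2N$ are locally nilpotent, and $R_n$ and $\mathbb T_n$ are local with residue field $\mathbb F_2$.*

*Proof.* Let $\lambda:\mathbb T_n\to\mathbb F_2$ give the action on the line $K_n/K_{n-1}$. By (4), $\lambda(U)=1$.

The kernel of $\lambda$ in the $\mathbb Z_2$-Hecke algebra contains a minimal prime. So $\lambda\circ\theta$ is the trace of the semisimplified reduction of some $\rho_g$. By (F3) this reduction takes values in $GL_2(\mathbb F_2)\cong S_3$, where only the elements of order $3$ have nonzero trace.

If the image contained such an element, it would be transitive on three letters and would define a cubic field unramified outside $2N$. Inertia at $N$ is unipotent, so its image has order at most $2$, and $N^2$ would not divide the discriminant. The discriminant of a cubic field has 2-adic valuation at most $3$, since wild ramification at $2$ can come only from a quadratic extension of $\mathbb Q_2$. So the discriminant would divide $8N$, contradicting (F4). Hence $\lambda\circ\theta=0$. ∎

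Define
$$Z=\theta(c\varphi),\qquad B=\theta(c\tau),\qquad C=\theta(\varphi),\qquad A=Bu.$$
Since $B$ kills $V$, it kills $V+UV$. So Lemma 2 and (4) give
$$Bu^2=0,\qquad C=u^2/(1+u).\tag{6}$$

Applying (5) with $\sigma=1$ and $\sigma=c$, we obtain $\theta$ on representatives of all eight classes of $\mathcal G/\mathcal G^2$:

| $\sigma$ | $1,\ c,\ \tau$ | $c\tau$ | $c\varphi$ | $c\tau\varphi$ | $\varphi,\ \tau\varphi$ |
|---|---|---|---|---|---|
| $\theta(\sigma)$ | $0$ | $B$ | $Z$ | $Z+B+A$ | $C$ |
| prime in $S$ | none | $7$ | $8-N$ | $16-N$ | $8+N$ |

The last row shows which column contains the class of $\mathrm{Frob}_p$. It follows from the residues mod $8$ together with
$$\big(\tfrac7N\big)=-\big(\tfrac{-1}N\big),\qquad \big(\tfrac{8-N}N\big)=-1,\qquad \big(\tfrac{16-N}N\big)=1.$$
The table also shows that $A\in R$.

We use the same letters for indeterminates and for the operators they map to. Put
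$$P=\mathbb F_2[[Z,A,B,C]],\qquad \Lambda=\mathbb F_2[[Z,B,u]].$$

**Lemma 5.** *The maps $P\to R$ and $\Lambda\to\mathbb T$ are onto. Each $T_p$ with $p\in S$ is the image of an element of $P$ whose leading form is the corresponding entry of the table. The maximal ideal of $\mathbb T_n$ is generated by $T_{8-N}$, $T_7$ and $u$.*

*Proof.* The values of $\theta$ generate the maximal ideal $\mathfrak n$ of $R_n$. By (3),
$$\theta(\sigma\gamma^2)+\theta(\sigma)=\theta(\sigma\gamma)\theta(\gamma)\in\mathfrak n^2.$$
So $\theta(\sigma)$ modulo $\mathfrak n^2$ depends only on the class of $\sigma$ in $\mathcal G/\mathcal G^2$, and is given by the table. Hence $Z,A,B,C$ span $\mathfrak n/\mathfrak n^2$, and $P\to R_n$ is onto.

Compactness of $P$ gives the two assertions about $P$ in the limit. Since $A$ and $C$ are power series in $B$ and $u$, the map $\Lambda\to\mathbb T$ is also onto. Finally, $T_{8-N}\equiv Z$ and $T_7\equiv B$ modulo $\mathfrak n^2$, so the last assertion follows from Nakayama's lemma. ∎

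## 4. There are no other relations

**Lemma 6.** *Let $T$ be one of $T_{8-N}$, $T_7$, $u$. Then $T^{7^{k+1}}$ kills $K_{8^k}$ for every $k\ge0$.*

*Proof.* Let $p$ be $8-N$, $7$ or $N$ respectively, and write
$$Q(X,Y)=(X+Y)^{7-p}\,\Phi_p(X,Y)=X^8+Y^8+\sum_{a+b\le7}\epsilon_{ab}X^aY^b .$$
The operator $T$ is a sum of ring homomorphisms $\psi:\mathbb F_2[[x]]\to\overline{\mathbb F}_2[[x^{1/p}]]$. These are the $p$ substitutions $x\mapsto\zeta x^{1/p}$ with $\zeta^p=1$, together with $x\mapsto x^p$ if $T=T_p$, or the identity if $T=u$.

Each $\psi$ satisfies $Q(\psi(G),G)=0$. For the substitutions this follows from (1) and the symmetry of $\Phi_p$. For the identity it follows from the factor $X+Y$.

Let $q$ be a power of $2$. Raise these equations to the $q$-th power, multiply by $\psi(f)$, and sum over $\psi$. This gives
$$T(G^{8q}f)=G^{8q}\,T(f)+\sum_{a+b\le7}\epsilon_{ab}\,G^{bq}\,T(G^{aq}f).\tag{7}$$

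For $j=\sum j_m8^m$ written in base $8$, put $\beta(j)=\sum j_m7^m$. Carrying only decreases this value, so $\beta(j+j')\le\beta(j)+\beta(j')$. The elements
$$e_{i,j}=y\,r^{2i}G^{2j}\qquad(0\le i\le N,\ j\ge0)$$
have degrees $2\big(1+i+(N+1)j\big)$, so they form a basis of $K$. Give $e_{i,j}$ the *size* $i+(N+1)\beta(j)$. Multiplication by $G^{2j'}$ raises sizes by at most $(N+1)\beta(j')$.

We claim that $Te_{i,j}$ is a sum of basis elements of smaller size than $e_{i,j}$. We use induction on $j$. For $j<8$, size and degree give the same ordering, so Lemma 4 applies.

Otherwise, let $8^{m+1}\le j<8^{m+2}$. Apply (7) with $q=2\cdot8^m$ and $f=e_{i,\,j-8^{m+1}}$. Then $e_{i,j}=G^{8q}f$, and
$$\operatorname{size}(e_{i,j})=\operatorname{size}(f)+(N+1)7^{m+1}.$$
The induction hypothesis applies to $f$ and to each $G^{aq}f$ with $a\le7$. So the first term on the right of (7) involves only sizes below $\operatorname{size}(f)+(N+1)7^{m+1}$. The term indexed by $(a,b)$ involves only sizes below $\operatorname{size}(f)+(N+1)(a+b)7^m$. As $a+b\le7$, the claim follows.

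A basis element in $K_{8^k}$ has $j<8^k$. Its size is therefore at most $5+6(7+\dots+7^k)<7^{k+1}$, which proves the lemma. ∎

**Proposition 7.** *Let $v\in\{B,u\}$ and $h\in\Lambda$. Suppose that for every $n$ there is a subspace $D_n\subset K_n$ of dimension at least $\lfloor n/(N+1)\rfloor$ that is killed by both $v$ and $h$. Then $v$ divides $h$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $\Lambda$. Put $n=8^k$ and $d=3\cdot7^{k+1}$. By Lemmas 5 and 6, $\mathfrak m^d$ kills $K_n$.

Send $f\in D_n$ to the linear form $\xi\mapsto a_1(\xi f)$ on $\Lambda/(v,h,\mathfrak m^d)$. This map is injective. Indeed, $f$ involves only odd powers of $x$, and for odd $m$ we have $a_m(f)=a_1(T_mf)$, where the Hecke operator $T_m$ lies in $\mathbb T$.

Suppose that $v\nmid h$. Then $h$ has finite order $e$ in the two-variable power series ring $\Lambda/(v)$. For large $k$ we get
$$\Big\lfloor\frac{8^k}{N+1}\Big\rfloor\le\dim\Lambda/(v,h,\mathfrak m^d)=\binom{d+1}2-\binom{d-e+1}2\le ed=21e\cdot7^k,$$
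which is impossible. ∎

**Corollary 8.** *Let $h\in\Lambda$. If $h$ kills $V$, then $B\mid h$. If $h$ kills $\ker u^2\subset K$, then $u^2\mid h$. Consequently*
$$\mathbb T=\Lambda/(Bu^2).$$

*Proof.* For the first assertion take $v=B$ and $D_n=V\cap K_n$. This space contains $F^{2j-1}$ for $1\le j\le n/(N+1)$.

For the second take $v=u$ and $D_n=uK_n\cap\ker u$, which is large enough by Lemma 2. Since $h$ kills $D_n$, we can write $h=uh'$. Then $h'$ kills $u(\ker u^2)$, which contains $D_n$. So $u\mid h'$ as well.

Thus every element of $\Lambda$ that kills $K$ is divisible by $Bu^2$. The converse is (6). ∎

## 5. Proof of the theorem

Stability and local nilpotence were proved in Lemmas 1 and 4.

By Corollary 8, the kernel of $P\to R$ is the kernel of
$$P\to\Lambda/(Bu^2),\qquad A\mapsto Bu,\quad C\mapsto u^2/(1+u).$$
It contains $A^2$, $AC$ and $BC$.

Conversely, $\Lambda$ is free over $\Lambda_0=\mathbb F_2[[Z,B,C]]$ with basis $1,u$, because $C$ has order $2$ in $u$. Also $Bu^2\Lambda=BC\Lambda$. Modulo $A^2$, an element of $P$ has the form $g+g'A$ with $g,g'\in\Lambda_0$. Its image $g+g'Bu$ lies in $BC\Lambda$ exactly when $BC\mid g$ and $C\mid g'$. Hence
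$$R=\mathbb F_2[[Z,A,B,C]]/(A^2,AC,BC).$$

By Lemma 5, the action $\mathcal O\to R$ lifts to a map $\mathcal O\to P$ that sends
$$t_{8-N},\quad t_7,\quad t_{16-N},\quad t_{8+N}$$
to series with leading forms
$$Z,\quad B,\quad Z+B+A,\quad C.$$
These linear forms are independent, so $\mathcal O\to P$ is an isomorphism. Under it, $A,B,C$ correspond to elements with leading forms $t_{8-N}+t_7+t_{16-N}$, $t_7$ and $t_{8+N}$. This proves part 2.

Each $T_p$ with $p\nmid 2N$ lies in $R$, and is not a unit by Lemma 4. This proves part 1. ∎

## 6. Complement: the pieces of Monsky's filtration

Theorems 2.15 and 3.15 of [M1] also give the annihilators of $V$ and of $N_2/N_1$. Here $N_1=WV$, and $N_2$ is the kernel on $K$ of the trace from $\mathbb F_2(F,G)=\mathbb F_2(r)$ to $\mathbb F_2(G)$. Both annihilators follow from Corollary 8, with the same $A,B,C$. We identify $\mathcal O$ with $P$.

**The annihilator of $V$ is $(A,B)$.** Both $B$ and $A=Bu$ kill $V$. If $h\in P$ kills $V$, its image in $\Lambda$ is divisible by $B$. Hence $h(Z,0,0,C)=0$, that is, $h\in(A,B)$.

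**The annihilator of $N_2/N_1$ is $(A^2,C)$.** The field extension has degree $N+1$. By (1), the conjugates of $F$ are $F(x^{N^2})$ and the $F(\zeta x)$ with $\zeta^N=1$. So the trace of $F^iG^j$ is $G^j\cdot(T_NF^i)(x^N)=W\pi(F^iG^j)$, and $N_2=\ker\pi$.

Since $UW$ is the identity on $V$, equations (2) and (6) give $C=W\pi W+\pi$. The degrees computed in Lemma 2 show that $V\cap WV=0$. Therefore
$$N_2=\{f\in K: Cf\in N_1\}.$$
So $N_2$ is stable under $R$, as $N_1=U^{-1}V$ is, and $(A^2,C)$ kills $N_2/N_1$.

Conversely, suppose $h\in P$ kills $N_2/N_1$. As $B$ kills $N_1$, the element $Bh$ kills $N_2\supset\ker C=\ker u^2$. By Corollary 8, the image of $h$ in $\Lambda$ lies in $u^2\Lambda=C\Lambda$. Writing $h\equiv g+g'A\pmod{A^2}$ as in §5, we get $C\mid g$ and $C\mid g'$. Thus $h\in(A^2,C)$. ∎
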